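\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\clause}{\mathrm{clause}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\prp}{\vec{P}}
\newcommand{\prpp}{\vec{P}'}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{Strong Exponential Lower Bounds Modulo the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Relaxing QU-res} is Chen's extension of QU-resolution in which axioms are supplied by an oracle for formulas with $t$ quantifier blocks. Chen proved a lower bound of about $2^{(N-t)/2}$ for quantified circuits with $N$ variables. We show that the worst case is $\Theta(2^{N-t})$, and that explicit quantified 3-CNF formulas with $O(N)$ clauses require size $2^{N-t-o(N)}$, for the whole range of $t$. The latter bound holds even if the oracle may be used at every step and the lines may be linear inequalities or disjunctions of parity equations. We also determine the largest gap between the tree-like and general versions: for formulas with QU-resolution proofs of size $O(2^wN)$, where $2\le w\le\sqrt N$, the worst-case tree-like size is $2^{N-\Theta(t+N/w)}$.
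\end{abstract}

\section{Introduction}

{\bf Background.}
A proof system for quantified Boolean formulas (QBFs) inherits the lower bounds of the propositional system that it extends. Such bounds say nothing about how the system handles quantifiers. To isolate that question, Chen~\cite{Chen} introduced \emph{proof system ensembles}, in which proofs are checked with oracles from the polynomial hierarchy. His main example, \emph{relaxing QU-res}, has the rules of QU-resolution~\cite{KKF,VG}. At level $t$ it admits as an axiom any clause that can be justified by instantiating the formula and relaxing its prefix to a $\Pi_t$ prefix. We call the proofs at this level \emph{$t$-proofs}.

Chen proved two lower bounds, which we state in terms of the number $N$ of variables. He gave quantified circuits that require $t$-proofs of size $2^{N/2-\lceil t/2\rceil-1}$. He also gave clausal formulas with linear-size QU-resolution proofs that require tree-like $t$-proofs of size $\Omega(2^{N/9})$ for each fixed $t$.

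Beyersdorff, Hinde and Pich~\cite{BHP} later proved exponential lower bounds for relaxing QU-res on clausal formulas. They showed that such bounds can still have a propositional cause, and they introduced and separated the systems $\Sigma^p_k$-QU-Res, in which the oracle may also be applied to derived clauses. The size-cost-capacity method~\cite{BBH} gives lower bounds in the presence of an NP oracle, also for cutting planes. That method counts the responses of the universal player. Their number is at most $2^{N/2}$, since one of the two players owns at most half of the variables. We know of no bound beyond $2^{N/2}$ for the systems of Chen or of Beyersdorff, Hinde and Pich that holds at every oracle level.

This leaves open whether these systems can always beat exhaustive search by an exponential factor. In propositional proof complexity, \emph{strong} lower bounds, of the form $2^{(1-\varepsilon)N}$, are known for restricted forms of resolution on formulas of large width~\cite{PI,BI,BT}. They are impossible for 3-CNF formulas. With quantifiers one expects width three to suffice, since Calabro, Impagliazzo and Paturi~\cite{CIP} showed that, under the Strong Exponential Time Hypothesis, quantified 3-CNF formulas cannot be evaluated in time $2^{(1-\varepsilon)N}$ (see also~\cite{SW}).

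{\bf Contributions.}
We give optimal exponents for both of Chen's results. All bounds are unconditional, and $t$ may grow with $N$.

\begin{itemize}
\item Every false quantified circuit has a $t$-proof of size less than $2^{N-t+2}$, and there are circuits of linear size that require $2^{N-t-2}$ (Proposition~\ref{prop:upper} and Theorem~\ref{thm:circuits}).

\item Our main result is that explicit quantified 3-CNF formulas with $O(N)$ clauses require size
\[
2^{\,N-t-O(N\log\log N/\log N)}
\]
(Theorem~\ref{thm:main}). We prove this for \emph{oracle proofs}, which may use the oracle at every step, as in~\cite{BHP}. They contain relaxing QU-res, as well as cutting planes and resolution over parities with universal reduction. Any propositional consequence takes one step in an oracle proof, so the bound has no propositional cause.

\item For $2\le w\le\sqrt N$, there are quantified 3-CNF formulas with QU-resolution proofs of size $O(2^wN)$ that require tree-like $t$-proofs of size $2^{N-t-O(N/w)}$. The term $N/w$ is optimal up to a constant factor (Section~\ref{sect:separation}). In particular, linear size is separated from $2^{(1-\varepsilon)N}$, and polynomial size from $2^{N-O(N/\log N)}$.
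\end{itemize}

The formulas of the main result describe a game. In each round, the existential player names an address of about $\frac12\log N$ bits, and the universal player must return one bit, the entry of a table at that address. A proof determines an order in which the addresses of a round are disposed of. For a suitable table and any order, there is a large set of addresses of which one line can handle only $O(\log^2N)$. Alternation makes these bounds multiply over the rounds. The table is itself quantified, so the formulas are explicit.

Several ingredients come from earlier work. The observation that a relaxation must reverse some pair of alternating quantifiers is Chen's, and we apply it to an interleaved form of the equality formulas of~\cite{BBH}. The connection between QBF resolution and decision lists, and the use of parity, come from~\cite{BJ,BCJ,BBMP}. The idea of reducing the width of a QBF with few new variables appears in~\cite{CIP}.

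One proof is deferred to the appendix.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Asymptotic statements concern large $N$, and their implied constants are absolute.

{\bf Clauses.}
A clause contains at most one literal on each variable. We identify a partial assignment $a$ with $\clause(a)$, the clause on the variables $\dom(a)$ that $a$ falsifies. We write $a[v\to b]$ for $a$ with $v$ set to $b$. To \emph{split} a clause $l_1\vee\dots\vee l_k$ with $k>3$ is to replace it with
\[
(l_1\vee l_2\vee o_1),\quad(\neg o_1\vee l_3\vee o_2),\quad\dots,\quad(\neg o_{k-3}\vee l_{k-1}\vee l_k),
\]
where the $o_i$ are new variables.

{\bf Quantified circuits and prefixes.}
A \emph{QBC} $\Phi=\prp:\phi$ consists of a quantifier prefix $\prp$ and a Boolean circuit $\phi$ on its variables, the \emph{matrix}. It is a \emph{clausal QBF} if $\phi$ is a conjunction of clauses, and a \emph{quantified 3-CNF} if these have at most three literals each. A \emph{block} is a maximal run of variables with the same quantifier. A prefix is $\Pi_t$ if its quantifiers match the expression $\forall^*\exists^*\forall^*\cdots$ with $t$ factors.

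{\bf Strategies.}
An \emph{$\exists$-strategy} gives each $\exists$-variable a value as a function of the $\forall$-variables to its left. Together with values for the $\forall$-variables it determines a total assignment, called a \emph{play}. A \emph{model} of $\Phi$ is an $\exists$-strategy all of whose plays satisfy $\phi$. A QBC is true if and only if it has a model.

\section{Relaxing QU-resolution and oracle proofs}

\subsection{Relaxing QU-resolution}

We recall the definitions from~\cite{Chen}. A \emph{QU-resolution proof} of $\Phi$ from a set $H$ of clauses is a sequence of clauses that ends with the empty clause. Each clause belongs to $H$, is a resolvent of two earlier clauses, or follows from an earlier clause by \emph{$\forall$-elimination}. This rule deletes a literal on a $\forall$-variable $y$, provided that no variable of the clause lies in a later block than $y$. The \emph{size} of a proof is its number of clauses. It is \emph{tree-like} if its graph of inferences is a tree.

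A \emph{relaxation} of a prefix is a reordering of its quantified variables in which each $\forall$-variable that was to the left of an $\exists$-variable remains so. A relaxation of a QBC is obtained by relaxing its prefix, and it is a \emph{$\Pi_t$-relaxation} if the new prefix is $\Pi_t$. A model of a QBC is a model of each of its relaxations. Placing all $\forall$-variables first gives a $\Pi_2$-relaxation.

Let $a$ be a partial assignment. The QBC $\Phi[a]=\prp[a]:\phi[a]$ is obtained by substituting $a$ into $\phi$, deleting $\dom(a)$ from the prefix, and making existential every remaining variable whose block is strictly before the last block that meets $\dom(a)$. For $t\ge2$, let
\[
H(\Phi,\Pi_t)=\{a \mid \Phi[a]\text{ has a false $\Pi_t$-relaxation}\}.
\]
If $\Phi$ is clausal, this set contains its clauses. A \emph{$t$-proof} of $\Phi$ is a QU-resolution proof from $H(\Phi,\Pi_t)$. The $k$th system of the ensemble relaxing QU-res accepts exactly the $(k+2)$-proofs.

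A \emph{guard} of length $u$ in a prefix is a subsequence $\exists g_1\forall h_1\dots\exists g_u\forall h_u$.

\begin{lemma}\label{lemma:guard}
If a prefix has a guard of length $u$ and $t\le 2u$, then in each of its $\Pi_t$-relaxations some $h_j$ is to the left of $g_j$.
\end{lemma}

\begin{proof}
Each $h_j$ remains to the left of $g_{j+1}$. If also each $g_j$ remained to the left of $h_j$, then the relaxation would contain the guard, and matching it with $\forall^*\exists^*\cdots$ would take at least $2u+1$ factors.
\end{proof}

\subsection{Search trees}

A \emph{search tree} for $\Phi$ over $H$ is a tree of partial assignments whose root is empty and whose leaves each falsify a clause of $H$. An inner node $a$ does one of two things. It may \emph{query} a variable $v\notin\dom(a)$, and then has the children $a[v\to0]$ and $a[v\to1]$. Or it may \emph{set} a $\forall$-variable $y\notin\dom(a)$ such that no variable of $\dom(a)$ lies in a later block, and then has one child $a[y\to b]$. The following fact is standard.

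\begin{lemma}\label{lemma:search}
A search tree over $H$ with $m$ nodes yields a tree-like proof from $H$ of size at most $m$.
\end{lemma}

\begin{proof}
Starting at the leaves, we derive for each node a clause that it falsifies. If the clause of some child omits the variable just assigned, we keep that clause. Otherwise we resolve at a query, and apply $\forall$-elimination at a setting. The root receives the empty clause.
\end{proof}

\begin{prop}\label{prop:upper}
For $2\le t\le N$, each false QBC $\Phi$ with at most $N$ variables has a tree-like $t$-proof of size less than $2^{N-t+2}$.
\end{prop}

\begin{proof}
Treat the variables from left to right until at most $t-1$ remain. Query each $\exists$-variable, and set each $\forall$-variable so that the instantiated QBC stays false. At a leaf $a$, the QBC $\Phi[a]$ is false and has a $\Pi_t$ prefix, so $a\in H(\Phi,\Pi_t)$. The tree has depth at most $N-t+1$.
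\end{proof}

\subsection{Oracle proofs}

A \emph{line} is either a disjunction of affine equations over $\mathbb F_2$ or a linear inequality with integer coefficients. In particular, clauses are lines. The second rule below is the oracle rule of~\cite{BHP}, stated for lines and $\Pi_t$ prefixes.

\begin{definition}
An \emph{oracle proof of level $t\ge 2$} of $\prp:\phi$ is a sequence of lines $L_1,\dots,L_S$, ending with the empty clause, in which each $L_j$ is obtained by one of two rules.
\begin{itemize}
\item \emph{Reduction.} $L_j$ results from an earlier line $L_i$ by substituting a constant for a $\forall$-variable $y$, and no $\exists$-variable to the right of $y$ occurs in $L_i$.
\item \emph{Oracle.} There is a $\Pi_t$-relaxation $\prpp$ of $\prp$ such that every model of $\prpp:\phi\wedge L_1\wedge\dots\wedge L_{j-1}$ is a model of $\prpp:L_j$.
\end{itemize}
The \emph{size} of the proof is $S$.
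\end{definition}

Both rules preserve the models of $\prp:\phi$. Every line that is entailed propositionally by $\phi$ and the earlier lines follows in one oracle step.

\begin{prop}\label{prop:simulation}
Every $t$-proof is an oracle proof of level $t+2$.
\end{prop}

\begin{proof}
Resolution is an oracle step and $\forall$-elimination is a reduction. It remains to treat an axiom $a\in H(\Phi,\Pi_t)$. Let $E$ consist of $\dom(a)$ and all blocks strictly before the last block that meets $\dom(a)$. Take a false $\Pi_t$-relaxation of $\Phi[a]$, and let $\vec R$ be its prefix with the variables of $E$ deleted. The deleted variables were existential there, so $\vec R:\phi[a']$ is false for every extension $a'$ of $a$ to $E$.

Let $\prpp$ list the $\forall$-variables of $\prp$ in $E$, then the $\exists$-variables of $\prp$ in $E$, and then $\vec R$. This is a $\Pi_{t+2}$ prefix. It is a relaxation of $\prp$, because a $\forall$-variable to the left of an $\exists$-variable in $E$ is itself in $E$. Suppose that a model of $\prpp:\phi$ had a play extending $a$. Fixing the variables of $E$ as in this play would give a model of some $\vec R:\phi[a']$, which is impossible. Hence every model of $\prpp:\phi$ is a model of $\prpp:\clause(a)$.
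\end{proof}

\section{Optimal separation of the tree-like and general versions}
\label{sect:separation}

Let $w\ge2$ and $r,m\ge1$. We define a quantified 3-CNF $\Psi=\Psi_{w,r,m}$ with $r+m$ \emph{stages}. For $i\le r$, stage $i$ is $\exists X_i\forall z_i$, where $X_i=(x_{i,1},\dots,x_{i,w})$. An assignment is \emph{correct} at this stage if $z_i$ is the parity of $X_i$. For $r<i\le r+m$, stage $i$ is $\exists g_{i,1}\forall h_{i,1}\dots\exists g_{i,w}\forall h_{i,w}$. An assignment is correct at this stage if $h_{i,k}=g_{i,k}$ for all $k$. The last $m$ stages form a guard of length $mw$. The prefix is
\[
\exists e_0\ (\text{stage }1)\ \exists e_1\ \cdots\ (\text{stage }r+m)\ \exists e_{r+m}\ \exists A,
\]
where $A$ contains all further variables in the constraints below. Here $k$ ranges over $[w]$ and $\beta$ over $\bits$.
\begin{enumerate}
\item[(S1)] $\neg e_0$, \ $e_{r+m}$, \ and $e_{i-1}\vee\neg e_i\vee s_i$ for $i\in[r+m]$.
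\item[(S2)] $s_i\to(d_0=z_i)$ and $s_i\to(c_k=x_{i,k})$, for $i\le r$.
\item[(S3)] $d_k=d_{k-1}\oplus c_k$, and the unit clause $d_w$.
\item[(S4)] $s_i\wedge q_{k,\beta}\to(g_{i,k}=\beta)$ and $s_i\wedge q_{k,\beta}\to(h_{i,k}=1-\beta)$, for $i>r$.
\item[(S5)] The clause $\bigvee_{k,\beta}q_{k,\beta}$, split.
\end{enumerate}
Each constraint has at most three variables and is written as clauses. There are $r(w+3)+2m(w+1)+O(w)$ variables and $O((r+m)w)$ clauses. Each $\forall$-variable is a block by itself.

\begin{prop}\label{prop:short}
$\Psi$ has a QU-resolution proof from its clauses of size $O((r+m)w2^w)$.
\end{prop}

\begin{proof}
We derive the unit clauses $e_{r+m},\dots,e_0$ in turn, and finish with $\neg e_0$. Suppose that $e_i$ has been derived, and let $a$ be one of the $2^w$ correct assignments to stage $i$. Under $a$ and $s_i=1$, unit propagation refutes (S2) and (S3) if $i\le r$, and it refutes (S4) and (S5) otherwise. It uses every variable of the stage. This gives a resolution derivation of $\clause(a)\vee\neg s_i$ with $O(w)$ steps, and then (S1) and $e_i$ give $\clause(a)\vee e_{i-1}$. From these $2^w$ clauses, remove the variables of the stage from right to left, the $\forall$-variables by elimination and the $\exists$-variables by resolution. This yields $e_{i-1}$ in $O(2^w)$ steps.
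\end{proof}

Say that an assignment \emph{jumps at $i$} if $e_l=0$ for $l<i$ and $e_l=1$ for $l\ge i$. We will use the following property.
\begin{quote}
$(*)$ If an assignment to the variables outside $A$ jumps at $i$ and is incorrect at stage $i$, then it extends to an assignment that satisfies the matrix.
\end{quote}
To see this, make $s_i$ true and the other $s_l$ false. If $i\le r$, then (S2) and (S3) determine suitable values for the $c_k$ and $d_k$, and we make all $q_{k,\beta}$ true. If $i>r$, we set all $c_k$ to $0$ and all $d_k$ to $1$, and make true a single $q_{k,\beta}$ with $g_{i,k}=\beta\ne h_{i,k}$.

For $i\in[r]$, call a total assignment \emph{$i$-safe} if it satisfies the matrix and jumps at $i$. By (S1)--(S3), it is then incorrect at stage $i$.

\begin{lemma}\label{lemma:safe}
If $t\le 2mw$, then no restriction $a$ of an $i$-safe assignment $\alpha$ belongs to $H(\Psi,\Pi_t)$.
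\end{lemma}

\begin{proof}
Suppose first that $z_i$ is not a $\forall$-variable of $\Psi[a]$. We show that $\Psi[a]$ is true. If $\dom(a)$ meets $A$, then $\Psi[a]$ has no $\forall$-variables and $\alpha$ is a witness. Otherwise, give the $\exists$-variables of $\Psi[a]$ outside $A$ their values under $\alpha$. Every resulting play jumps at $i$ and is incorrect at stage $i$, so $A$ can be chosen by $(*)$.

Now suppose that $z_i$ is a $\forall$-variable of $\Psi[a]$. Then $\dom(a)$ lies to the left of $z_i$. So the guard is intact, and each $e_l$ in $\dom(a)$ has $l<i$ and value $0$. By Lemma~\ref{lemma:guard}, any $\Pi_t$-relaxation has some $h_{j,k}$ to the left of $g_{j,k}$. We obtain a model of it by setting $g_{j,k}=1-h_{j,k}$, jumping at $j$, and choosing $A$ by $(*)$.
\end{proof}

The next argument is a counting form of the prover-delayer games in~\cite{PI,Chen}.

\begin{lemma}\label{lemma:leaves}
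If $t\le2mw$, then every tree-like $t$-proof of $\Psi$ has at least $2^{r(w-1)}$ leaves.
\end{lemma}

\begin{proof}
For a partial assignment $a$, an index $i\in[r]$ and a bit $b$, count the distinct values of $(X_i,\dots,X_r)$ among the $i$-safe extensions of $a$ with $z_i=b$. Let $\omega_i(a)$ be the larger of the two counts. We prove by induction that a node with clause $a$ has at least $2^{i-r}\omega_i(a)$ leaves below it, for every $i$. This suffices, because $\omega_1(\emptyset)=2^{rw-1}$.

At a leaf, $\omega_i(a)=0$ by Lemma~\ref{lemma:safe}. If $a$ is a resolvent of $a_0$ and $a_1$, then each total extension of $a$ extends one of them, so $\omega_i(a)\le\omega_i(a_0)+\omega_i(a_1)$.

Suppose that $a$ is obtained from $a'$ by eliminating $y$. Then $\dom(a)$ lies to the left of $y$, and in particular it misses $A$. There are three cases.
\begin{itemize}
\item Let $y\ne z_i$. In an $i$-safe extension of $a$, we can change $y$ to $a'(y)$ and choose $A$ again by $(*)$. Hence $\omega_i(a')\ge\omega_i(a)$.
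\item Let $y=z_i$, and let some $x_{i,k}$ lie outside $\dom(a)$. Flipping both $z_i$ and $x_{i,k}$, and choosing $A$ again, shows that the two counts for $a$ are equal. Hence $\omega_i(a')=\omega_i(a)$.
\item Let $y=z_i$, and let $a$ be defined on all of $X_i$. Then $\omega_i(a)\le2^{(r-i)w}$, so the claim is trivial if $i=r$. It is also trivial if $\omega_i(a)=0$. Otherwise, $a'$ gives the value $0$ to each $e_l$ in its domain. By $(*)$, every value of $(X_{i+1},\dots,X_r)$ in which $X_{i+1}$ has odd parity occurs in an $(i+1)$-safe extension of $a'$ with $z_{i+1}=0$. Hence $\omega_{i+1}(a')\ge2^{(r-i)w-1}\ge\omega_i(a)/2$.
\end{itemize}
In each case the induction hypothesis for $a'$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:separation}
Let $2\le t\le N$ and $2\le w\le\sqrt N$. There is a quantified 3-CNF with at most $N$ variables and $O(N)$ clauses that has a QU-resolution proof from its clauses of size $O(2^wN)$, and whose tree-like $t$-proofs have size at least $2^{N-t-O(N/w)}$.
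\end{theorem}

\begin{proof}
Put $m=\lceil t/(2w)\rceil$. Then $\Psi_{w,r,m}$ has $r(w+3)+t+O(N/w)$ variables. Take the largest $r$ for which this number is at most $N$. (If there is no such $r\ge1$, then $N-t=O(N/w)$ and the lower bound is vacuous.) Since $r\le N/w$, we have $r(w-1)\ge N-t-O(N/w)$. Apply Proposition~\ref{prop:short} and Lemma~\ref{lemma:leaves}.
\end{proof}

The loss of order $N/w$ is unavoidable, whatever the axioms are. The following theorem is proved in the appendix.

\begin{theorem}\label{thm:converse}
There is a constant $\gamma>0$ with the following property. If a QBC with at most $N$ variables has a QU-resolution proof from $H$ of size at most $2^wN$, where $w\ge1$, then it has a tree-like proof from $H$ of size $O(N\cdot2^{N-\gamma N/w})$.
\end{theorem}

Combining the two theorems with Proposition~\ref{prop:upper}, we obtain the following.

\begin{corollary}
Let $2\le t\le N$ and $2\le w\le\sqrt N$, and let $C$ be a sufficiently large constant. Consider the clausal QBFs with at most $N$ variables that have QU-resolution proofs from their clauses of size at most $C2^wN$. Among them, the worst-case size of a smallest tree-like $t$-proof is $2^{N-\Theta(t+N/w)}$.
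\end{corollary}

\section{Lower bounds for \emph{relaxing QU-res}}

\subsection{Circuits}

For circuits, Chen's method of counting axioms reaches the bound of Proposition~\ref{prop:upper} up to a factor of $16$.

\begin{theorem}\label{thm:circuits}
For $2\le t\le N-3$, there is a false QBC with $N$ variables and $O(N)$ gates, each of whose $t$-proofs uses at least $2^{N-t-2}$ axioms.
\end{theorem}

\begin{proof}
Let $u=\lceil t/2\rceil$ and $n=N-1-2u\ge N-t-2$. Let $\Phi$ be the false QBC
\[
\exists x_1\dots\exists x_n\,\forall z\,\exists g_1\forall h_1\dots\exists g_u\forall h_u:\quad
(z\ne x_1\oplus\dots\oplus x_n)\ \vee\ \bigvee_{j\in[u]}(h_j\ne g_j).
\]
Let $a\in H(\Phi,\Pi_t)$. Then $a$ is defined on a variable of the guard, since otherwise Lemma~\ref{lemma:guard} makes every $\Pi_t$-relaxation of $\Phi[a]$ true. So $z$ is either assigned by $a$ or existential in $\Phi[a]$. It follows that $a$ is defined on every $x_i$, since otherwise a constant strategy satisfies the first disjunct.

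Now fix an assignment $x$ to $x_1,\dots,x_n$. If a derived clause, viewed as an assignment, is consistent with $x$, then so is one of its premises. Walking back from the empty clause, we reach an axiom consistent with $x$. Different $x$ lead to different axioms.
\end{proof}

This method cannot give a strong bound for a 3-CNF, which has a proof that uses only its own clauses as axioms. The rest of the section therefore counts derived lines.

\subsection{The 3-CNF formulas}

Let $w,r,u\ge1$. The formula $\Phi_{w,r,u}=\prp:\phi$ has the prefix
\[
\exists T\ \exists X_1\forall z_1\ \dots\ \exists X_r\forall z_r\ \exists g_1\forall h_1\ \dots\ \exists g_u\forall h_u\ \exists A.
\]
Here $T=(T_v)_{v\in\bits^w}$ is the \emph{table}, and $X_i=(x_{i,1},\dots,x_{i,w})$. The matrix will encode the condition
\[
\psi=\bigvee_{i\in[r]}(z_i\ne T_{X_i})\ \vee\ \bigvee_{j\in[u]}(h_j\ne g_j).
\]
Put $m=\lceil\sqrt u\,\rceil$ and fix a surjection $\iota:[m]^2\to[u]$. The matrix $\phi$ consists of the following constraints, written as clauses, with the long clauses split. The set $A$ contains all the new variables. The indices range over $i\in[r]$, $v\in\bits^w$, $k\in[w]$, $l,l'\in[m]$ and $\beta\in\bits$.
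\begin{enumerate}
\item[(M1)] $\neg e\vee\bigvee_i s_i$ \ and \ $\neg e\vee\bigvee_v s'_v$.
\item[(M2)] $s_i\to(c_k=x_{i,k})$ \ and \ $s_i\to(c_0=z_i)$.
\item[(M3)] $s'_v\to(c_k=v_k)$ \ and \ $s'_v\to(c_0\ne T_v)$.
\item[(M4)] $e\vee\bigvee_l q_l$ \ and \ $e\vee\bigvee_{l',\beta}q'_{l',\beta}$.
\item[(M5)] $q_l\wedge q'_{l',\beta}\to(g_{\iota(l,l')}=\beta)$ \ and \ $q_l\wedge q'_{l',\beta}\to(h_{\iota(l,l')}=1-\beta)$.
\end{enumerate}
This is a quantified 3-CNF with $r(w+3)+2u+O(2^w+\sqrt u)$ variables and $O(rw+w2^w+u)$ clauses.

\begin{lemma}\label{lemma:encoding}
\begin{enumerate}
\item[(a)] For each $j\in[u]$ and $\beta\in\bits$, there is an assignment $\eta_{j,\beta}$ to $A\cup\{g_j,h_j\}$, with $g_j=\beta$ and $h_j=1-\beta$, that satisfies every clause of $\phi$.
\item[(b)] An assignment to the variables outside $A$ extends to a satisfying assignment of $\phi$ if and only if it satisfies $\psi$.
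\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $l,l'$ with $\iota(l,l')=j$. Among the variables of $A$ named in (M1)--(M5), make only $q_l$ and $q'_{l',\beta}$ true, and then choose the splitting variables suitably.

For (b), suppose that $\phi$ is satisfied. If $e=1$, then some $s_i$ and some $s'_v$ are true, so $X_i=v$ and $z_i\ne T_v$. If $e=0$, then (M4) and (M5) give $h_j\ne g_j$ for some $j$. Conversely, if some $h_j\ne g_j$, we use (a). If $X_i=v$ and $z_i\ne T_v$, we make $e$, $s_i$ and $s'_v$ true, make the other variables named in (M1) and (M4) false, and copy $(z_i,X_i)$ to $(c_0,\dots,c_w)$.
\end{proof}

We call the $2u$ assignments $\eta_{j,\beta}$ \emph{escapes}. By (b), the formula $\Phi_{w,r,u}$ is false: the universal player wins with $z_i=T_{X_i}$ and $h_j=g_j$.

\subsection{A hard table}

Call a set of assignments \emph{simple} if it is the set on which some line is false. Thus a simple set is an affine subspace over $\mathbb F_2$, possibly empty, or the intersection of the cube with a halfspace. Both kinds are preserved by fixing variables and by projecting onto a subset of the variables. (To project a halfspace, give the other variables their most favourable values.)

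There are at most $2^{w(w+1)}$ affine subspaces of $\bits^w$, since each is defined by $w$ equations. There are at most $2\sum_{i\le w}\binom{2^w-1}{i}\le2^{w^2+1}$ threshold functions of $w$ variables~\cite{Muroga}. So $\bits^w$ has at most $2^{3w^2}$ simple subsets.

Let $f:\bits^w\to\bits$ and $\rho:\bits^w\to\mathbb N$. For a simple set $C\subseteq\bits^w$ and a bit $b$, define
\[
\theta_\rho(C,b)=\max\{\rho(v)\mid v\in C,\ f(v)\ne b\},\qquad
\Top_\rho(C,b)=\{v\in C\mid\rho(v)>\theta_\rho(C,b)\},
\]
with $\max\emptyset=-1$. Note that $f$ equals $b$ on $\Top_\rho(C,b)$. Put $K=32w^2$.

\begin{lemma}\label{lemma:table}
There is a function $f:\bits^w\to\bits$ with the following property. For every $\rho$, there is a set $R\subseteq\bits^w$ with $|R|\ge2^{w-2}$ such that $|R\cap\Top_\rho(C,b)|\le K$ for all simple $C$ and both bits $b$.
\end{lemma}

\begin{proof}
A \emph{decision list} is a sequence of pairs $(C,b)$ with $C$ simple. Its value at $v$ is the bit of the first pair with $v\in C$, or $0$ if there is none. There are at most $2^{4w^2}$ pairs, and a list can be padded using the empty set. So lists of length at most $2^w/K$ compute at most $2^{2^w/8}$ functions. By Hoeffding's inequality, a random $f$ agrees with a fixed function on at least $\frac34 2^w$ points with probability at most $\exp(-2^w/8)$. Hence some $f$ agrees with each such list on fewer than $\frac34 2^w$ points. Fix this $f$.

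Given $\rho$, start with $R=\bits^w$. As long as some set $\Top_\rho(C,b)$ has more than $K$ elements in $R$, select the pair $(C,b)$ and remove these elements from $R$. At most $2^w/K$ pairs are selected. Arrange them in a decision list in nondecreasing order of $\theta_\rho$.

Let $v$ be a point removed by $(C,b)$, and let $(C',b')$ be the first pair of the list with $v\in C'$. Then $\theta_\rho(C',b')\le\theta_\rho(C,b)<\rho(v)$, so $f(v)=b'$. The list therefore agrees with $f$ on all removed points, and fewer than $\frac34 2^w$ points were removed.
\end{proof}

\subsection{Counting the lines of a proof}

Fix $f$ as in Lemma~\ref{lemma:table}, and fix an oracle proof $L_1,\dots,L_S$ of $\Phi_{w,r,u}$ of level $t\le2u$. The \emph{core variables} are the variables of $T$ and of the $X_i$, together with the $z_i$. For $x=(x_1,\dots,x_r)\in(\bits^w)^r$, let $\langle x\rangle$ be the assignment to the core variables with $T=f$, $X_i=x_i$ and $z_i=f(x_i)$ for all $i$.

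An assignment \emph{leaves $x$ in round $i$} if it agrees with $\langle x\rangle$ on all variables to the left of $z_i$ and differs from it on $z_i$. It \emph{leaves $x$} if it does so in some round. An assignment that leaves $x$ satisfies $\psi$.

Each line $L$ has at most $2u+1$ \emph{shadows}, which are simple sets of assignments to the core variables.
\begin{itemize}
\item For each escape $\eta$, take the total assignments that extend $\eta$ and falsify $L$. Their projection to the core variables is a shadow.
\item If no variable of $A$ occurs in $L$, take all total assignments that falsify $L$. Their projection to the core variables is a further shadow.
\end{itemize}
Let $\tau(x)$ be the least $j$ such that $\langle x\rangle$ lies in a shadow of $L_j$. It exists because $L_S$ is the empty clause.

\begin{lemma}\label{lemma:invariant}
If $j\le\tau(x)$, then $L_j$ is true under every total assignment that satisfies $\phi$ and leaves $x$.
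\end{lemma}

\begin{proof}
We use induction on $j$. Let $\alpha$ satisfy $\phi$ and leave $x$ in round $i$.

Suppose that $L_j$ is obtained from $L_{j'}$ by substituting $b$ for $y$, and that $\alpha$ falsifies $L_j$. No variable of $A$ occurs in $L_{j'}$. Define $\alpha'$ on the variables outside $A$ by starting from $\alpha$, setting $y$ to $b$, and setting $X_l$ to $x_l$ for each $X_l$ to the right of $y$. These $X_l$ do not occur in $L_{j'}$, so $\alpha'$ falsifies $L_{j'}$.

If $y$ is to the right of $z_i$, then $\alpha'$ leaves $x$. Otherwise $\alpha'$ has $T=f$ and $X_l=x_l$ for all $l$, so it either leaves $x$ or extends $\langle x\rangle$. If $\alpha'$ extends $\langle x\rangle$, then $\langle x\rangle$ lies in a shadow of $L_{j'}$, contrary to $j'<\tau(x)$. If $\alpha'$ leaves $x$, then it extends to a satisfying assignment of $\phi$ by Lemma~\ref{lemma:encoding}(b), contrary to the induction hypothesis.

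Suppose now that $L_j$ is obtained by the oracle rule with the relaxation $\prpp$. By Lemma~\ref{lemma:guard}, some $h_k$ is to the left of $g_k$ in $\prpp$. Define a strategy as follows.
\begin{itemize}
\item Set $T=f$. Set $X_l=x_l$ if $z_1,\dots,z_{l-1}$ agree with $\langle x\rangle$, and set $X_l$ as in $\alpha$ otherwise.
\item If $z_1,\dots,z_r$ all agree with $\langle x\rangle$, set $g_k=1-h_k$, set the other $g_l$ to $0$, and set $A$ as in the escape $\eta_{k,1-h_k}$.
\item Otherwise, set all $g_l$ as in $\alpha$. If all $\forall$-variables agree with $\alpha$, set $A$ as in $\alpha$. If not, choose $A$ so as to satisfy $\phi$, which is possible because the play leaves $x$.
\end{itemize}
This is an $\exists$-strategy for $\prpp$: apart from the dependence of $g_k$ on $h_k$, each variable depends only on $\forall$-variables that are to its left in $\prp$. Its play against the universal values of $\alpha$ is $\alpha$ itself.

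A play that falls under the second item extends both $\langle x\rangle$ and an escape. So it satisfies $\phi$, and it satisfies $L_1,\dots,L_{j-1}$ because $j\le\tau(x)$. A play that falls under the third item satisfies $\phi$ and leaves $x$, so it satisfies these lines by induction. The strategy is thus a model of $\prpp:\phi\wedge L_1\wedge\dots\wedge L_{j-1}$. By the oracle rule, its play $\alpha$ satisfies $L_j$.
\end{proof}

\begin{lemma}\label{lemma:earlier}
If some member of a shadow of $L_j$ leaves $x$, then $\tau(x)<j$.
\end{lemma}

\begin{proof}
This member extends to a total assignment that falsifies $L_j$ and satisfies $\phi$. For a shadow of the first kind this follows from Lemma~\ref{lemma:encoding}(a). For a shadow of the second kind it follows from Lemma~\ref{lemma:encoding}(b), since no variable of $A$ occurs in $L_j$. Now apply Lemma~\ref{lemma:invariant}.
\end{proof}

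\begin{theorem}\label{thm:count}
If $t\le2u$, then every oracle proof of $\Phi_{w,r,u}$ of level $t$ has size at least
\[
\frac1{2u+1}\left(\frac{2^w}{256\,w^2}\right)^{r}.
\]
\end{theorem}

\begin{proof}
For $i\in[r]$ and $p\in(\bits^w)^{i-1}$, define $\rho_p:\bits^w\to\mathbb N$ by
\[
\rho_p(v)=\max\{\tau(x)\mid x\text{ begins with }(p,v)\}.
\]
Let $R_p$ be the set that Lemma~\ref{lemma:table} provides for $\rho_p$. Call $x$ \emph{good} if $x_i\in R_{(x_1,\dots,x_{i-1})}$ for every $i$. There are at least $2^{(w-2)r}$ good tuples.

Fix $j$ and a shadow $Z$ of $L_j$. Let $G$ be the set of good $x$ with $\tau(x)=j$ and $\langle x\rangle\in Z$. We claim that $|G|\le(2K)^r$. It suffices to show that, given $p=(x_1,\dots,x_{i-1})$ and $b=f(x_i)$, there are at most $K$ possibilities for $x_i$ among the $x\in G$.

Take the members of $Z$ that have $T=f$, that have $X_l=x_l$ and $z_l=f(x_l)$ for all $l<i$, and that have $z_i=b$. Let $C$ be their projection to $X_i$. This is a simple set, it depends only on $Z$, $p$ and $b$, and it contains $x_i$.

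Let $v\in C$ have $f(v)\ne b$. A member of $Z$ that witnesses $v\in C$ leaves, in round $i$, \emph{every} tuple that begins with $(p,v)$. By Lemma~\ref{lemma:earlier}, $\rho_p(v)<j$. On the other hand, $\rho_p(x_i)\ge\tau(x)=j$. Hence $x_i\in R_p\cap\Top_{\rho_p}(C,b)$, a set with at most $K$ elements. This proves the claim.

Every good tuple lies in one of at most $(2u+1)S$ such sets $G$. Therefore $(2u+1)S\,(2K)^r\ge2^{(w-2)r}$, which is the stated bound.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Given $N$ and $t$ with $2\le t\le N$, one can construct in time polynomial in $N$ a false quantified 3-CNF, with at most $N$ variables and $O(N)$ clauses, such that each of its $t$-proofs and each of its oracle proofs of level $t$ has size at least
\[
2^{\,N-t-O(N\log\log N/\log N)}.
\]
\end{theorem}

\begin{proof}
Put $w=\lfloor\frac12\log N\rfloor$ and $u=\lceil t/2\rceil+1$. Then $\Phi_{w,r,u}$ has $r(w+3)+t+O(\sqrt N)$ variables. Take the largest $r$ for which this number is at most $N$. (If there is no such $r\ge1$, then $N-t=O(\sqrt N)$ and the bound is vacuous.) The formula has $O(N)$ clauses, and we have $r(w+3)\ge N-t-O(\sqrt N)$ and $r\le N/w$.

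By Proposition~\ref{prop:simulation}, proofs of both kinds are oracle proofs of level $t+2\le2u$. By Theorem~\ref{thm:count}, the logarithm of their size is at least
\[
r(w+3)-r(11+2\log w)-\log(2u+1)\ \ge\ N-t-O\!\left(\frac{N\log w}{w}\right).\qedhere
\]
\end{proof}

A proof at one level is also a proof at every higher level. Taking $t=\lceil\sqrt N\rceil$ therefore gives a single sequence that is hard for the whole ensemble.

\begin{corollary}
There is a polynomial-time constructible sequence of false quantified 3-CNFs, the $N$th having at most $N$ variables and $O(N)$ clauses, on which relaxing QU-res requires proofs of size $2^{N-o(N)}$.
\end{corollary}

\section{Discussion}

Chen compares three ensembles of increasing strength: tree-like relaxing QU-res, relaxing QU-res, and \emph{relaxing stratex}, whose proofs are circuits for winning universal strategies. The formulas of Theorem~\ref{thm:main} have such circuits of polynomial size. Together with Theorem~\ref{thm:separation}, this shows that each of the two steps separates polynomial size from $2^{N-o(N)}$.

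For circuits we have determined the worst case up to a constant factor. For 3-CNF we have determined the exponent only up to $o(N)$. Some loss is necessary there.

\begin{prop}
Every false quantified 3-CNF with $N$ variables has a QU-resolution proof from its clauses of size $2^{N-\Omega(\sqrt N)}$.
\end{prop}

\begin{proof}
Let $m=\lfloor\sqrt N/20\rfloor$, and build the tree of Proposition~\ref{prop:upper} on the first $N-m$ variables. At a leaf $a$, the instantiated formula is false, so it has a proof from its clauses~\cite{KKF}. Those of its clauses that have three literals are original clauses. There are at most $2m^2+1$ others, and for each we choose an original clause from which it arises.

Restoring the deleted literals gives a derivation of a clause falsified by $a$. The eliminations remain valid, because the restored variables are to the left of all others. Every clause in this derivation has at most $3(2m^2+1)+m\le N/20$ literals. There are at most $2^{N/2}$ such clauses, so all these derivations together have size at most $2^{N/2}$ once repetitions are removed. By Lemma~\ref{lemma:search}, at most $2^{N-m+1}$ further clauses complete the proof.
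\end{proof}

Thus, for fixed $t$, the worst-case size for 3-CNF is $2^{N-s(N)}$ with $s(N)$ between $\Omega(\sqrt N)$ and $O(N\log\log N/\log N)$. We leave the order of $s(N)$ open. Our construction stops at rounds of logarithmic length, because the table has to fit into the formula.

\begin{thebibliography}{99}

\bibitem{BJ} V.~Balabanov and J.-H.~R. Jiang. Unified QBF certification and its applications. \emph{Formal Methods in System Design} 41(1), 2012.

\bibitem{BI} C.~Beck and R.~Impagliazzo. Strong ETH holds for regular resolution. In \emph{STOC}, 2013.

\bibitem{BBH} O.~Beyersdorff, J.~Blinkhorn and L.~Hinde. Size, cost, and capacity: a semantic technique for hard random QBFs. \emph{Logical Methods in Computer Science} 15(1), 2019.

\bibitem{BBMP} O.~Beyersdorff, J.~Blinkhorn, M.~Mahajan and T.~Peitl. Hardness characterisations and size-width lower bounds for QBF resolution. \emph{ACM Transactions on Computational Logic} 24(2), 2023.

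\bibitem{BCJ} O.~Beyersdorff, L.~Chew and M.~Janota. Proof complexity of resolution-based QBF calculi. In \emph{STACS}, 2015.

\bibitem{BHP} O.~Beyersdorff, L.~Hinde and J.~Pich. Reasons for hardness in QBF proof systems. \emph{ACM Transactions on Computation Theory} 12(2), 2020.

\bibitem{BT} I.~Bonacina and N.~Talebanfard. Strong ETH and resolution via games and the multiplicity of strategies. In \emph{IPEC}, 2015.

\bibitem{CIP} C.~Calabro, R.~Impagliazzo and R.~Paturi. On the exact complexity of evaluating quantified $k$-CNF. \emph{Algorithmica} 65:817--827, 2013.

\bibitem{Chen} H.~Chen. Proof complexity modulo the polynomial hierarchy: understanding alternation as a source of hardness. \emph{ACM Transactions on Computation Theory} 9(3), 2017. arXiv:1410.5369.

\bibitem{GVB} A.~Goultiaeva, A.~Van Gelder and F.~Bacchus. A uniform approach for generating proofs and strategies for both true and false QBF formulas. In \emph{IJCAI}, 2011.

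\bibitem{IMP} R.~Impagliazzo, W.~Matthews and R.~Paturi. A satisfiability algorithm for AC$^0$. In \emph{SODA}, 2012.

\bibitem{KKF} H.~Kleine B\"uning, M.~Karpinski and A.~Fl\"ogel. Resolution for quantified Boolean formulas. \emph{Information and Computation} 117(1), 1995.

\bibitem{Muroga} S.~Muroga. \emph{Threshold Logic and Its Applications}. Wiley, 1971.

\bibitem{PI} P.~Pudl\'ak and R.~Impagliazzo. A lower bound for DLL algorithms for $k$-SAT. In \emph{SODA}, 2000.

\bibitem{Raz} A.~A. Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995.

\bibitem{SW} R.~Santhanam and R.~Williams. Beating exhaustive search for quantified Boolean formulas and connections to circuit complexity. In \emph{SODA}, 2015.

\bibitem{VG} A.~Van Gelder. Contributions to the theory of practical quantified Boolean formula solving. In \emph{CP}, 2012.

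\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:converse}}

We evaluate the universal strategy that~\cite{GVB} extracts from a proof, postponing the queries to a random set of variables. The analysis adapts Razborov's encoding proof~\cite{Raz} of H\aa stad's switching lemma. Switching lemmas are used in a similar way to beat exhaustive search in~\cite{IMP}.

Let $\pi$ be the given proof, let $n$ be the number of $\exists$-variables, and let $k$ be the number of universal blocks. Thus $n+k\le N$. Put $S=2^wN$ and $\delta=2^{-9}$. Fix a constant $c\in(0,1/4]$ with $c\,(4+\log(\eu/c))\le\delta/2$, and put $\ell=\lfloor cN/w\rfloor$. We construct a search tree over $H$ with at most $2^{N+3-\ell/2}$ leaves. Its depth is at most $N$, so Lemma~\ref{lemma:search} then gives the theorem with $\gamma=c/2$.

{\bf The tree.}
Fix a set $I$ of $\exists$-variables, called \emph{delayed}. The \emph{list} of a universal block $Y$ consists of the clauses of $\pi$ that have no variable in a later block, in their order in $\pi$. To \emph{scan} a list, go through it and skip each clause that the current assignment satisfies. Each other clause is \emph{visited}: query its unassigned $\exists$-variables, and stop the scan if the clause is still not satisfied. Every scan stops, at the latest at the empty clause.

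Treat the blocks from left to right. At an existential block, query the variables that are not delayed. At a universal block $Y$, scan its list, and set $Y$ so as to falsify the clause at which the scan stopped. Variables of $Y$ that do not occur in this clause are set to $0$. After the last block, scan all of $\pi$.

Let $a$ be the final assignment, and let $C$ be the clause at which the last scan stops. Then $a$ falsifies $C$ and satisfies all earlier clauses of $\pi$, so $C$ is not a resolvent of earlier clauses. Suppose that $C$ came from an earlier clause $C'$ by eliminating a variable of a block $Y$. Then $C'$ is in the list of $Y$, and its literals outside $Y$ are false under $a$. So the scan of that list stopped at $C'$ or before it, at a clause that $a$ falsifies. This is a contradiction. Hence $C\in H$, and the procedure defines a search tree over $H$.

If $\ell=0$ or $n<N/2$, take $I=\emptyset$. The tree then has $2^n$ leaves, which is within the bound. From now on assume $\ell\ge1$ and $n\ge N/2$, so that $\ell\le n/2$.

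{\bf The number of leaves.}
Choose $I$ uniformly among the sets of $\ell$ existential variables, and let $\rho$ be a uniform assignment to the other $\exists$-variables. Call $\rho$ \emph{bad} if some branch consistent with it queries more than $\ell/2$ delayed variables. The expected number of leaves is at most
\begin{equation}\label{eq:leaves}
2^{n-\ell/2}+2^n\Pr[\rho\text{ is bad}].
\end{equation}

For each bad $\rho$, fix such a branch, and let $s>\ell/2$ be the number of delayed variables that it queries. Only delayed variables are queried in visits. Call a visit \emph{active} if it makes a query. There are at most $\ell$ active visits. Each other visit ends a scan, so there are at most $k+1$ of those. Let $V$ be the set of $\exists$-variables in the clauses of the active visits.

\emph{Case 1: $|V|>\delta n$.} Then there are at most $\ell$ clauses of $\pi$, none of them satisfied by $\rho$, that together contain more than $\delta n$ existential variables. For a fixed set of clauses this has probability at most $2^{\ell-\delta n}$. The number of sets is at most $(\eu S/\ell)^\ell$. The function $y\log(\eu S/y)$ is increasing for $0<y\le S$, so
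\[
\ell\log\frac{\eu S}{\ell}\ \le\ \frac{cN}{w}\log\frac{\eu\,w2^w}{c}\ \le\ cN\Bigl(2+\log\frac{\eu}{c}\Bigr)\ \le\ \delta n-2\ell .
\]
This case therefore has probability at most $2^{-\ell}$.

\emph{Case 2: $|V|\le\delta n$.} Extend $\rho$ to $\rho'$ by giving each of the $s$ queried delayed variables the value that falsifies its literal in the clause where it was queried. Order $V$ by first appearance in an active visit, breaking ties by the prefix. Record the following data:
\begin{itemize}
\item for each visit, whether it is active, padded to $\ell+k+1$ bits;
\item the positions in $V$ of the $s$ delayed variables;
\item the $s$ answers to the queries on them.
\end{itemize}

We claim that $\rho'$ and the record determine $\rho$. We replay the scans with a working assignment. It starts as $\rho'$, and it is overwritten or extended by the recorded answers and the universal values as they occur. It always extends the current assignment of the branch, so it satisfies each skipped clause. It does not satisfy the next visited clause, by the choice of $\rho'$. Hence the next visited clause can be identified. If the visit is active, we append its new $\exists$-variables to the part of $V$ found so far. The record tells us which of these are delayed, and those are exactly the variables queried in this visit. Their answers determine whether the scan stops and, if so, how the universal block is set. In this way we find all $s$ variables, and so recover $\rho$.

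The number of assignments that leave $\ell-s$ existential variables unset, divided by the number that leave $\ell$ unset, is
\[
2^s\binom n{\ell-s}\Big/\binom n\ell\ \le\ \Bigl(\frac{2\ell}{n-\ell}\Bigr)^s.
\]
Since $\ell/s<2$, $n/(n-\ell)\le2$ and $16\eu\delta\le1/8$, this case has probability at most
\[
\sum_{\ell/2<s\le\ell}2^{\ell+k+1}\Bigl(\frac{\eu\delta n}{s}\Bigr)^{s}\,2^s\Bigl(\frac{2\ell}{n-\ell}\Bigr)^{s}
\ \le\ 2^{\ell+k+1}\sum_{s>\ell/2}8^{-s}\ \le\ 2^{k+2-\ell/2}.
\]

Substituting both cases into~\eqref{eq:leaves} and using $n+k\le N$, we see that the expected number of leaves is at most
\[
2^{n-\ell/2}+2^{n-\ell}+2^{n+k+2-\ell/2}\ \le\ 2^{N+3-\ell/2}.
\]
Some choice of $I$ gives at most this many leaves. \qed

\end{document}
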